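\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\area}{\operatorname{area}}
\newcommand{\B}{{\cal B}}
\newcommand{\X}{{\cal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\centerline{\large\bf On hyperbolicity and the area of the bifurcation set}
\centerline{\large\bf near a homoclinic tangency to a saddle-node}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider two-parameter unfoldings of a multidimensional diffeomorphism with a quadratic homoclinic
tangency to a saddle-node, and all orbits, with any number of rounds, in a small neighbourhood of the
homoclinic orbit. Apart from an asymptotically negligible set of parameters, the dynamics is uniformly
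hyperbolic outside the windows of the single-round return maps, and inside a window it is hyperbolic outside
one absorbing ball. We find the asymptotics of the area of the bifurcation set, with the constant; the known
domains of single-round sinks fill $4/9$ of it. For a tangency from the node zone this holds at all small
scales. For a tangency from the saddle zone it holds down to a scale exponentially small in the size of the
neighbourhood, and in the planar case we prove that it fails below such a scale.
\end{abstract}

\section{Introduction}

A system with a homoclinic tangency has no complete bifurcation diagram, since its perturbations have periodic
and homoclinic orbits of arbitrarily high degeneracy \cite{GST93}. The analysis is therefore usually confined to
the simplest periodic orbits, the single-round ones. One may ask how much of the whole picture these orbits
capture. We answer this question, in the sense of Lebesgue measure on the parameter plane, for a quadratic
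homoclinic tangency to a saddle-node.

This bifurcation of codimension two joins two classical ones: a homoclinic tangency to a saddle, studied by
Gavrilov and Shilnikov \cite{GaS}, and a transverse homoclinic orbit to a saddle-node, studied by Lukjanov and
Shilnikov \cite{LukSh}. It occurs on the boundary of an Arnold tongue when an invariant curve breaks down
\cite{AfSh}. Its unfolding was considered by Gonchenko, Gordeeva, Lukjanov and Ovsyannikov \cite{GGLO}. Their
main theorem gives a countable family of disjoint domains $\triangle_k$, bounded by saddle-node and
period-doubling curves, in which there is a single-round sink. Later Gonchenko and Gordeeva \cite{GG} treated
planar maps whose fixed point has any finite order of degeneracy, in one-parameter families that keep this
degeneracy.

The theorem of \cite{GGLO} does not say what happens between the domains $\triangle_k$, or whether other
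attractors coexist with the sink. Theorem~\ref{thm:struct} below settles both questions for all parameters
outside a set that is negligible even in comparison with $\bigcup\triangle_k$. Theorem~\ref{thm:area} gives the
area of the set of parameters for which hyperbolicity of saddle type fails. Theorem~\ref{thm:sharp} shows that
the restriction which these theorems impose on tangencies from the saddle zone cannot be removed.

Several earlier results are related to ours. Newhouse and Palis \cite{NP} and Palis and Takens \cite{PT} proved
prevalence of hyperbolicity near tangencies to a saddle and to a thin horseshoe. For critical saddle-node cycles
\cite{NPT} the situation is different: D\'{\i}az, Rocha and Viana \cite{DRV} showed that strange attractors have
positive density. Both kinds of behaviour occur in our problem. As far as we know, neither prevalence of
hyperbolicity nor the size of the bifurcation set has been established for it before. We use the rescaling
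method \cite{TLY,GGLO}, the comparison of a critical value with a thin Cantor set as in \cite{PT}, and the
recovery of the derivative after a passage near the critical point as in \cite{BC}. The ratio $9/4$ between the
width of a quadratic window and that of its first stability interval is known from \cite{YGOT}. What we prove
is that everything outside the single-round windows is negligible.

\section{Statement of the problem and main results}

Let $f_0$ be a $C^r$-diffeomorphism, $r\ge4$, of dimension $n+1\ge2$, which satisfies the following conditions.

{\bf A.} It has a fixed point $O$ with multipliers $\lambda_1,\dots,\lambda_n,1$, where $|\lambda_i|<1$, and
the first Lyapunov value at $O$ is non-zero.

{\bf B.} The manifolds $W^u(O)$ and $W^{ss}(O)$ are quadratically tangent along an orbit $\Gamma_0$.

Let $f_\mu$, $\mu=(\mu_1,\mu_2)$, be a $C^r$-family transverse to the surface of such diffeomorphisms. We use
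the coordinates and parameters of \cite{GGLO}, which come from the reduction theorem \cite[Ch.~5]{book}. In a
small box $U_0=\{\|x\|\le\delta,\ |y|\le\delta\}$, $x\in\mathbb R^n$, the {\em local map} $T_0=f_\mu|_{U_0}$ is
\begin{equation}\label{T0}
\begin{array}{ll}
\bar x=h(x,y,\mu), & h(0,y,\mu)=0,\quad \|h_x\|\le\lambda<1,\\[2pt]
\bar y=g(y,\mu)=y+v(y,\mu),\quad & v=\mu_2+y^2+O(y^3).
\end{array}
\end{equation}
For $\mu_2<0$ it has a saddle $O_1=(0,y_*)$, $y_*=\sqrt{-\mu_2}+O(\mu_2)$, and a node $O_2$.

We fix $\delta$ so that $\Gamma_0\cap U_0$ consists of two semi-orbits in the interior of $U_0$. Let
$M^-=(0,y^-)$ be the last point of the negative one and $M^+=f_0^q(M^-)=(x^+,0)$ the first point of the positive
one. Put $u=y-y^-$ and $\Pi^-=\{\|x\|\le\eps,\ |u|\le\eps\}$. For a suitable choice of $y^-=y^-(\mu)$ the {\em
global map} $T_1=f_\mu^q|_{\Pi^-}$ is
\begin{equation}\label{T1}
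\bar x=H(x,u,\mu),\qquad \bar y=G(x,u,\mu)=\mu_1+p(u,\mu)+O(\|x\|),
\end{equation}
where $p(0,\mu)=p'(0,\mu)=0$ and $p''(0,0)=2d\ne0$. The tangency is {\em from the node zone} if $d<0$ and {\em
from the saddle zone} if $d>0$. Primes denote derivatives in $y$ or $u$, and we often omit $\mu$.

Since the coordinates are $C^{r-1}$ and $g$ is $C^r$, all derivatives of $h,H,G$ of order at most 3, and of $v$
of order at most 4, with at most one differentiation in $\mu$, are continuous. No more smoothness is used. In
particular,
$$\partial_{\mu_1}v=O(y^3),\quad \partial_{\mu_1}v'=O(y^2),\quad \partial_{\mu_2}v=1+O(y^3),\quad
\partial_{\mu_1}p=O(u^2).$$

Let $U=U_0\cup f_\mu(\Pi^-)\cup\dots\cup f_\mu^{q-1}(\Pi^-)$. Denote by $N_\mu$ the set of orbits lying
entirely in $U$, and by $\Lambda_\mu$ the compact set of those which do not tend to the node $O_2$. A {\em saddle
set} is a compact uniformly hyperbolic set, possibly empty, with one-dimensional unstable bundle. We call $\mu$
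{\em regular} if $\mu_2\ne0$ and $\Lambda_\mu$ is a saddle set. The remaining parameters form the closed set
$\B$, which we call the {\em bifurcation set}. It contains every $\mu$ for which $\Lambda_\mu$ includes a sink,
a non-hyperbolic periodic orbit or a homoclinic tangency, with any number of rounds.

The {\em first return maps} are $R_k=T_0^kT_1$. The domain $\triangle_k$ is the set of $\mu$ for which $R_k$
has an asymptotically stable fixed point in $\Pi^-$. Put
$$\omega=\lim_{j\to\infty}v(y_{-j})\,(g^j)'(y_{-j}),\qquad y_{-j}=g^{-j}(y^-),\quad\mu=0 .$$
The limit exists and is positive by Lemma~\ref{lem:local}; for $g=y/(1-y)$ it equals $(y^-)^2$. Let
$$\theta=v(\mu_1,\mu),\qquad \tau_k=g^k(\mu_1,\mu)-y^- .$$
The inequality $|\tau_k|\le2\eps$ holds for at most one $k$, and it implies $\theta>0$. When it holds we set
$$M_k=-d\omega\,\tau_k/\theta .$$
The {\em window} $W_k$ is the set $\{\mu:\ -1/4\le M_k\le2\}$.

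We work in the rectangles $Q_\rho=\{|\mu_1|\le\rho,\ |\mu_2|\le\rho^2\}$, where
\begin{equation}\label{range}
0<\rho\le\eps^2\ \ \mbox{if }d<0,\qquad \exp(-c_0/\eps^2)\le\rho\le\eps^2\ \ \mbox{if }d>0 .
\end{equation}
Here $c_0>0$ is a constant determined by the family. The symbol $o(\cdot)$ refers to the limit $\eps\to0$,
uniformly in $\rho$ satisfying (\ref{range}).

\begin{thm}\label{thm:struct}
For all $\mu\in Q_\rho$ outside a set of area $o(\rho^5)$ the following holds.

1$)$ If $\mu$ lies in no window, then $\Lambda_\mu$ is a saddle set.

2$)$ If $\mu\in W_k$, then $R_k$ maps a ball $B\subset\Pi^-$ into its interior. In affine coordinates on $B$ it
is $o(1)$-close in $C^1$ to $(X,Y)\mapsto(0,M_k-Y^2)$. The orbits of $\Lambda_\mu$ that miss $B$ form a saddle
set, but $\Lambda_\mu$ is not a saddle set.

3$)$ $\mu\in\triangle_k$ if and only if $-1/4<M_k<3/4$. In this case the single-round sink attracts all of $B$,
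so it is the only sink in $U$ apart from $O_2$.
\end{thm}

\begin{thm}\label{thm:area}
Under condition $(\ref{range})$,
$$\area(\B\cap Q_\rho)=\Bigl(\frac{159}{40}+o(1)\Bigr)\frac{\rho^5}{|d|\,\omega^2},\qquad
\area\Bigl(\bigcup_k\triangle_k\cap Q_\rho\Bigr)=\Bigl(\frac{53}{30}+o(1)\Bigr)\frac{\rho^5}{|d|\,\omega^2}.$$
The ratio of the second area to the first tends to $4/9$.
\end{thm}

In particular, let $d<0$ and fix a small $U$. Then $\B$ occupies a fraction of $Q_\rho$ of exact order $\rho^2$
as $\rho\to0$. A disc of radius $t$ lies in $Q_{\sqrt t}$, so the origin is also a Lebesgue density point of the
regular parameters in the usual sense.

For $d>0$ the lower bound on $\rho$ in (\ref{range}) is sharp up to the value of $c_0$. Let ${\cal D}\subset\B$
be the set of $\mu$ for which $f_\mu$ has a double-round sink in $U$. For $n=1$ put $\sigma=G_x(0,0,0)\,x^+$.
This number is non-zero because $DT_1$ is invertible.

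\begin{thm}\label{thm:sharp}
Let $n=1$, $d>0$, and let $\eps$ be small.

1$)$ There is $C_0$, independent of $\eps$, such that $\area({\cal D}\cap Q_\rho)\ge\rho^{19/4}$ for all
$\rho\le\exp(-C_0/\eps^2)$.

2$)$ If $\lambda_1<0$ or $\sigma<0$, then $\liminf_{\rho\to0}\area({\cal D}\cap Q_\rho)/\area Q_\rho>0$.

3$)$ If $\lambda_1>0$ and $\sigma>0$, then arbitrarily $C^r$-close to $f_0$ there are diffeomorphisms satisfying
{\bf A} and {\bf B} that have infinitely many double-round sinks in every neighbourhood of $O\cup\Gamma_0$. For
their unfoldings $\B$ contains a neighbourhood of the origin.
\end{thm}

The mechanism in assertion 2 is that of critical saddle-node cycles \cite{NPT,DRV}. Assertion 3 is an analogue
of results on tangencies of the third class to a saddle \cite{GaS,GS86}.

\begin{rem}
The constants in Theorem~\ref{thm:area} are attained as $U$ shrinks; we do not claim that
$\rho^{-5}\area(\B\cap Q_\rho)$ has a limit for fixed $U$. Nor do we describe the H\'enon-like dynamics inside
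$B$ for $3/4\le M_k\le2$, or the dynamics for the exceptional parameters.
\end{rem}

\section{Properties of maps $T_0$ and $T_1$}

The letters $C,c$ denote positive constants that depend only on the family and $\delta$, and $a\asymp a_1$
means $ca_1\le a\le Ca_1$. Until Section~\ref{sec:sharp} we assume (\ref{range}) and $\mu\in Q_{2\rho}$.

We take $\delta$ so small that $|v'|\le3\delta$ and $1\le v''\le3$ on $[-\delta,\delta]$. Let
$(x_j,y_j)=T_0^j(x_0,y_0)$. Then $\|x_j\|\le\lambda^j\|x_0\|$. The derivatives of $h$ in $(y,\mu)$ alone are
$O(\|x\|)$. Hence, by induction, the first and second derivatives of $x_j$ in $(x_0,y_0,\mu)$, with at most one
differentiation in $\mu$, are $O(\lambda^j(1+3\delta)^{3j})$. Even after multiplication by a fixed power of $j$
they are $O(\hat\lambda^j)$, where $\hat\lambda=\lambda(1+3\delta)^4$. We may assume that
$\hat\lambda(1+3\delta)^{10}<1$.

Extend $g$ to a diffeomorphism of the line with $v>0$ for $|y|\ge\delta$, and put
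$$\psi_j(u,\mu)=g^{-j}(y^-+u).$$
Fix an interval $I_0=[-\eps_0,\eps_0]$ such that $y^-+I_0$ lies in $(0,\delta)$ and is disjoint from its
$g$-image. The intervals $\psi_j(I_0)$ are then pairwise disjoint. Let $I=[-2\eps,2\eps]$. The next lemma, proved
in Section~\ref{sec:local}, is of the same kind as the estimates in \cite{ST00,GGLO}.

\begin{lem}\label{lem:local}
1$)$ Let $y_i=g^i(y_0)\in[-\delta,\delta]$ for $0\le i\le j$, and $v(y_0)>0$. Then
$(g^j)'(y_0)\asymp v(y_j)/v(y_0)$. If $y_j=y^-+u$, then $v(y_0)(g^j)'(y_0)\to\omega$ as $(y_0,u,\mu)\to0$,
uniformly in $j$.

Let now $\rho^8\le|\mu_2|\le\rho^2$, $u\in I_0$, $\psi_j\ge-\delta$, and put $j_*=\rho^{-1}|\mu_2|^{-1/2}$.

2$)$ $|\partial_{\mu_1}\psi_j|\le C\bigl(v(\psi_j)\log(1/\rho)+|\mu_2|\bigr)$, and
$|\partial_{\mu_1}y_*|\le C|\mu_2|$ for $\mu_2<0$.

3$)$ If $j\le j_*$, then $|\partial_{\mu_1}\log\psi_j'|\le C\log(1/\rho)$. If $j>j_*$, then $\mu_2<0$ and
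$0<\psi_j-y_*\le\exp(-c/\rho)$.
\end{lem}

By assertion 1, $\psi_j'\asymp v(\psi_j)$. So $v(\psi_j)$ varies by a bounded factor on $I_0$ and by a factor
$1+o(1)$ on $I$. Since $(g^j)'\le(1+3\delta)^j$, we also have
\begin{equation}\label{diss}
\hat\lambda^j\le Cv(\psi_j)^{10}.
\end{equation}

Let $z=(x,u)\in N_\mu\cap\Pi^-$. Its {\em height} is $y=G(z)$. Its {\em passage time} $j\le\infty$ is the
number of iterations of $T_0$ that take $T_1z$ to $\Pi^-$. If $j<\infty$, the next point is
$\bar z=(\bar x,\bar u)=R_jz$, and $y=\psi_j(\bar u)$. If $z\in\Lambda_\mu$ and $j=\infty$, then $y=y_*$. Put
$$b=\rho^{200}.$$

\begin{lem}\label{lem:thin}
All passage times in $N_\mu$ satisfy $\hat\lambda^j\le\rho^{201}$. Consequently, on $N_\mu\cap\Pi^-$,
\begin{equation}\label{step}
\|x\|\le b,\qquad |y-\mu_1-p(u)|\le b,\qquad |y|\le C\eps^2,\qquad v(y)\le C\eps^4 .
\end{equation}
\end{lem}

\pf If $t\ge\rho$ is small, a passage from a height at most $t$ takes at least $c/t$ steps, because
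$v\le Ct^2$ on $[t,2t]$. Let $j_0$ be the least passage time in $N_\mu$. Heights are $O(\eps)$, so
$j_0\ge c/\eps$. A point of $N_\mu\cap\Pi^-$ either ends a passage or has its whole past in $U_0$, in which case
$x=0$. So $\|x\|\le\delta\lambda^{j_0}$, and all heights are at most $t=2\rho+\max p+C\lambda^{j_0}$. We have
$j_0t\ge c$ and $j_0\lambda^{j_0}=o(1)$, whence $j_0\ge c/(\rho+\max p)$. If $d<0$, then $\max p=0$ and
$j_0\ge c/\rho$. If $d>0$, then $j_0\ge c/\eps^2$, which suffices when $c_0$ in (\ref{range}) is small. \qed

This is the only place where the lower bound in (\ref{range}) is needed. Define the {\em expansion} at
$z\in\Lambda_\mu\cap\Pi^-$ by
$$E(z)=(1-\rho)\,|p'(u)|\,(g^j)'(y)\asymp|u|/v(y),$$
with $E(z)=\infty$ if $j=\infty$.

\begin{lem}\label{lem:hyp}
Let $\mu_2\ne0$, and let $\Lambda\subset\Lambda_\mu$ be a compact invariant set with $|u|\ge\rho^{40}$ on
$\Lambda\cap\Pi^-$. Suppose that the products $E(z_0)\cdots E(z_l)$ are unbounded for every infinite sequence
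$z_0,z_1,\dots$ of successive visits of an orbit of $\Lambda$ to $\Pi^-$. Then $\Lambda$ is a saddle set.
\end{lem}

\pf We use a theorem of Sacker and Sell \cite{SS}: a compact invariant set is uniformly hyperbolic if no
non-zero tangent vector over it has a bounded orbit, and the subspace of vectors that tend to zero under forward
iteration has the same dimension over all its minimal subsets.

Write tangent vectors at $z\in\Lambda\cap\Pi^-$ as $(\xi,\zeta)$, and consider the cone
$\|\xi\|\le\rho^{100}|\zeta|$. By Lemma~\ref{lem:thin}, one return gives
$$\bar\zeta=(g^j)'(y)\bigl[(p'(u)+O(b))\zeta+O(\|\xi\|)\bigr],\qquad \|\bar\xi\|\le b(\|\xi\|+|\zeta|).$$
For a vector in the cone, $|\bar\zeta|\ge E(z)|\zeta|\ge c\rho^{40}|\zeta|$ and $\|\bar\xi\|\le2b|\zeta|$. So the
cone is invariant, and the forward orbit of the vector is unbounded. This is also true if the orbit of $z$ ends
on $W^s_{loc}(O_1)$, since $DT_1$ leaves the last component non-zero and $g'(y_*)>1$. For a vector outside the
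cone, $\|\bar\xi\|\le\|\xi\|/2$. So a vector that is outside the cone at every visit has an unbounded backward
orbit. If there is a first visit, we use here that the earlier orbit lies on $x=0$, where $h_y=0$. The only
orbit of $\Lambda_\mu$ that never visits $\Pi^-$ is the saddle $O_1$. Thus no non-zero vector has a bounded
orbit.

On a minimal set other than $O_1$ the passage times are bounded. The preimage of $\{\zeta=0\}$ under $l$ returns
stays outside the cone during these returns. A limit of these preimages as $l\to\infty$ is a contracted
$n$-dimensional subspace. Vectors in the cone are not contracted, so the stable dimension is $n$, as it is at
$O_1$. \qed

Let $\X$ be the set of $\mu\in Q_\rho$ such that either $|\mu_2|<\rho^8$, or $\mu_2<0$ and
$|\mu_1-y_*|<\rho^4$. Its area is $O(\rho^6)$. Outside $\X$, either $\theta\ge\rho^8/2$, or $\mu_2<0$ and
$\mu_1\le y_*-\rho^4$. We call $z\in\Lambda_\mu\cap\Pi^-$ {\em central} if its passage time $j$ is finite and
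$|\tau_j|\le2\eps$, and {\em outer} otherwise.

\begin{lem}\label{lem:outer}
Let $\mu\in Q_\rho\setminus\X$. At an outer point, $|u|\ge\rho^5$, $u^2\ge c\eps\theta$ and
$E(z)\ge c\eps^{-3/2}$. In particular, $\mu$ is regular if $|\tau_k|>2\eps$ for all $k$.
\end{lem}

\pf For $j<\infty$ we have $y=\psi_j(\bar u)$ with $|\bar u|\le\eps$, while $\mu_1\notin\psi_j(I)$. So
$|y-\mu_1|\ge c\eps v(y)$, which is trivially true for $j=\infty$. Also $|y-\mu_1|\ge|v(y)-\theta|$. Together
these give $|y-\mu_1|\ge c\eps\theta$. If $\mu_1\le y_*-\rho^4$, then $|y-\mu_1|\ge\rho^4$. In all cases
$|y-\mu_1|\ge\rho^9$, so $u^2\asymp|y-\mu_1|$ by (\ref{step}). Hence
$E(z)\ge c\sqrt{\eps/v(y)}\ge c\eps^{-3/2}$. The last assertion follows from Lemma~\ref{lem:hyp}. \qed

\section{The first return maps and their windows}

Write $P_M(Y)=M-Y^2$. The next lemma is a form of the rescaling lemma of \cite{GGLO} that is uniform in the
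whole of $Q_{2\rho}$. (In the formula for $M$ printed there, $d$ should stand in the numerator.)

\begin{lem}\label{lem:resc}
Let $|\tau_k|\le2\eps$. Put $\alpha=-\theta/(d\omega)$, $x=\theta^3X$, $u=\alpha Y$. On any bounded set of
$(X,Y,M_k)$ the map $R_k$ is
$$\bar X=o(1),\qquad \bar Y=M_k-Y^2+o(1),$$
where the errors are small in $C^1$ with respect to $(X,Y)$.
\end{lem}

\pf The estimate for $\bar X$ follows from (\ref{diss}). We have $G=\mu_1+O(\theta^2)$, so
$(g^k)'(G)=(\omega+o(1))/\theta$ by Lemma~\ref{lem:local}. Since $G_u=2du(1+o(1))+O(\theta^3)$, we get
$\partial\bar Y/\partial Y=-2Y+o(1)$ and $\partial\bar Y/\partial X=O(\theta)$. Finally,
$\bar Y=\tau_k/\alpha=M_k$ at the origin. \qed

The same computation with (\ref{step}) shows that for $\mu\in Q_\rho\setminus\X$, at every central point and with
no bound on $Y$ or $M_k$,
\begin{equation}\label{central}
\bar Y=M_k-(1+o(1))Y^2+O(b/\theta^2),\qquad E(z)=(2+o(1))|Y| .
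\end{equation}
By Lemma~\ref{lem:outer}, outer points have $|Y|\ge c\sqrt\eps/\rho$. So points with bounded $Y$ are central.

\begin{lem}\label{lem:win}
Fix $\eta>0$. Let $\eps$ be small and $\mu\in Q_\rho\setminus\X$.

1$)$ If $\mu\in\triangle_k$, then $-1/4-\eta<M_k<3/4+\eta$.

2$)$ If $-1/4+\eta\le M_k\le2-\eta$, then assertion $2$ of Theorem~\ref{thm:struct} holds. If also
$M_k\le3/4-\eta$, then $R_k$ has a stable fixed point that attracts $B$.
\end{lem}

\pf 1) At a stable fixed point of height $y$, the trace of $DR_k$ equals $(g^k)'(y)G_u+o(1)$ and is at most
$n+1$ in modulus. With (\ref{diss}) this gives $|u|\le Cv(y)$ and $|y-\mu_1|\le Cv(y)^2$. Hence
$\theta\asymp v(y)$, $\tau_k=O(\theta)$, and $X,Y,M_k$ are bounded. By Lemma~\ref{lem:resc}, $M_k=Y+Y^2+o(1)$,
and there is a multiplier $-2Y+o(1)$. So $|Y|\le1/2+o(1)$, which proves the assertion.

2) Write $M=M_k$. Let $s$ be the midpoint between $\max(M,1/2)$ and $(1+\sqrt{1+4M})/2$. Then $P_M$ maps
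$[-s,s]$ into its interior, so $R_k$ does the same with $B=\{\|X\|\le1,\ |Y|\le s\}$. For $M<3/4$ the stable fixed
point of $P_M$ attracts $[-s,s]$, and this persists under $C^1$-small perturbations.

The orbits of $\Lambda_\mu$ that miss $B$ form a compact set. Since $b\le\theta^3$, their central points have
$|Y|>s>1/2$. So $E(z)$ exceeds a constant greater than 1 at all their visits, and Lemma~\ref{lem:hyp} applies.

Suppose that $\Lambda_\mu$ is a saddle set, and let $A=\bigcap_lR_k^l(B)\subset\Lambda_\mu$. The unstable line
field extends from $A$ to a neighbourhood, which contains some ball $R_k^l(B)$. So it is orientable. As $A$ is
connected, $R_k^2$ preserves its orientation. Then every fixed point of $R_k^2$ in $B$ has index $-1$. But the
indices sum to $1$ by the Lefschetz formula, a contradiction. \qed

Now fix $\mu_2$ with $\rho^8\le|\mu_2|\le\rho^2$. The {\em cell} $J_k$ is the set of $|\mu_1|\le2\rho$ with
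$|\tau_k|\le2\eps$; we consider the cells that meet $[-\rho,\rho]$. A cell is given by the equation
$\mu_1=\psi_k(\tau_k,\mu)$, and $\partial_{\mu_1}\psi_k=o(1)$ wherever $|\psi_k|\le3\rho$, by
Lemma~\ref{lem:local}. Hence $J_k$ is an interval parametrized by $\tau_k\in I$. Let $\mu_1^k$ be its centre,
where $\tau_k=0$, and let $\theta_k$ be the value of $\theta$ there. Since $\partial_{\mu_1}\theta=O(\rho)$, on
$J_k$ we have
\begin{equation}\label{cell}
\theta=(1+o(1))\theta_k,\qquad \frac{d\mu_1}{d\tau_k}=(1+o(1))\frac{\theta_k}{\omega}.
\end{equation}
So the part of $J_k$ on which $M_k$ lies in a given bounded interval of length $\ell$ has length
\begin{equation}\label{width}
(\ell+o(1))\,\theta_k^2/(|d|\omega^2).
\end{equation}

The identity $\psi_{k-1}=\psi_k+v(\psi_k)$ and the bound $\partial_{\mu_1}\psi_{k\pm1}=o(1)$ show that the
neighbouring centres lie at distance $(1+o(1))\theta_k$ from $\mu_1^k$. In the same way, every $\mu_1$ (with
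$\mu_1>y_*$ if $\mu_2<0$) lies between two neighbouring centres. Therefore $\sum_k\theta_k^2$ is a Riemann sum for
$\int\theta\,d\mu_1$, up to a factor $1+o(1)$ and end terms $O(\rho^4)$. As
$\theta=\mu_1^2+\mu_2+O(\rho^3)$, we obtain
\begin{equation}\label{sum}
\begin{split}
\int\sum_k\theta_k^2\,d\mu_2&=\int_{-\rho}^{\rho}\!\int_0^{\rho^2}\!(\mu_1^2+\mu_2)\,d\mu_2\,d\mu_1
+\int_0^\rho\!\int_{-\mu_1^2}^0\!(\mu_1^2+\mu_2)\,d\mu_2\,d\mu_1+o(\rho^5)\\
&=\Bigl(\frac53+\frac1{10}+o(1)\Bigr)\rho^5=\Bigl(\frac{53}{30}+o(1)\Bigr)\rho^5 .
\end{split}
\end{equation}

The main step is the following lemma, proved in Section~\ref{sec:main}.

\begin{lem}\label{lem:main}
Fix $\eta>0$ and let $\eps$ be small. In each cell $J_k$, the values of $\mu_1$ for which
$\mu\in(\B\cap Q_\rho)\setminus\X$ and $M_k\notin[-1/4-2\eta,\,2+2\eta]$ form a set of measure at most
$C_\eta\eps^{1/4}\theta_k^2$.
\end{lem}

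\subsection{Proof of Theorems~\ref{thm:struct} and~\ref{thm:area}}

Remove from $Q_\rho$ the set $\X$, the sets of Lemma~\ref{lem:main}, and the parts of the cells where $M_k$ is
within $2\eta$ of $-1/4$, $3/4$ or $2$. By (\ref{width}) and (\ref{sum}), the removed area is at most
$(C\eta+C_\eta\eps^{1/4}+o(1))\rho^5$. For the remaining parameters, Theorem~\ref{thm:struct} follows from
Lemmas~\ref{lem:outer}, \ref{lem:win} and~\ref{lem:main}. If $\eta\to0$ slowly enough as $\eps\to0$, the removed
area is $o(\rho^5)$.

Thus, up to area $o(\rho^5)$, the sets $\B$ and $\bigcup\triangle_k$ are given in $Q_\rho$ by
$M_k\in[-1/4,2]$ and $M_k\in[-1/4,3/4]$. Formulas (\ref{width}) and (\ref{sum}) with $\ell=9/4$ and $\ell=1$ give
Theorem~\ref{thm:area}. \qed

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

1) By Taylor's formula, $v(g(y))=v(y)g'(y)+O(v(y)^2)$. So the function $a=g'v/(v\circ g)$ is $1+O(v)$, and
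$$(g^j)'(y_0)=\frac{v(y_j)}{v(y_0)}\prod_{i<j}a(y_i).$$
Since $\sum_{i<j}v(y_i)=y_j-y_0\le2\delta$, the product is $\asymp1$. For $t>0$, the factors with $y_i\le t$
contribute $1+O(t+|y_0|+|\mu_2|)$. The number of other factors is bounded in terms of $t$, and as
$(u,\mu)\to0$ they tend to the corresponding factors along the backward orbit of $y^-$ at $\mu=0$. Hence
$v(y_0)(g^j)'(y_0)$ tends to the convergent product $v(y^-)\prod_{i\ge1}a(y_{-i})=\omega>0$.

2) Let $y_0=\psi_j$. Differentiating $g^j(\psi_j,\mu)=y^-+u$ and using 1), we get
$$|\partial_{\mu_1}\psi_j|\le Cv(y_0)\Bigl(1+\sum_{i<j}\frac{|y_i|^3}{v(y_i)}\Bigr).$$
Let $t\ge2|\mu_2|^{1/2}$. In the range $t\le|y|\le2t$ we have $v\asymp t^2$, so it contains $O(1/t)$ points of
the orbit and contributes $O(1)$ to the sum. There are $O(\log(1/\rho))$ such dyadic ranges. It remains to
consider $|y|\le2|\mu_2|^{1/2}$. If $\mu_2>0$, then $v\asymp\mu_2$ there, and the contribution is again $O(1)$.
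If $\mu_2<0$, then $y_i>y_*$ and $v(y_{i+1})\ge(1+y_*)v(y_i)$. The contribution is then at most
$C|\mu_2|^{3/2}/(y_*v(y_0))\le C|\mu_2|/v(y_0)$. This proves the first bound. The second follows from
$\partial_{\mu_1}y_*=-\partial_{\mu_1}v(y_*)/v'(y_*)$.

3) We have $\log\psi_j'=-\sum_{i=1}^j\log g'(\psi_i)$ and $\psi_i^2\le2(v(\psi_i)+|\mu_2|)$. By 2),
$$|\partial_{\mu_1}\log\psi_j'|\le C\sum_{i=1}^j\bigl(\psi_i^2+|\partial_{\mu_1}\psi_i|\bigr)
\le C\bigl(\log(1/\rho)+j|\mu_2|\bigr),$$
and $j|\mu_2|\le1$ for $j\le j_*$. For $\mu_2>0$ an orbit crosses $[-\delta,\delta]$ in at most
$C\mu_2^{-1/2}<j_*$ steps. For $\mu_2<0$ we have $g'\ge1+y_*$ on $[y_*,\delta]$, so
$\psi_j-y_*\le\delta(1+y_*)^{-j}\le\exp(-c/\rho)$ for $j>j_*$. \qed

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Fix a cell $J=J_k$ that meets $Q_\rho\setminus\X$. Then $\theta_k\ge c\rho^8$ and $k\le j_*\le\rho^{-5}$. Orbits
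are considered only for $\mu\in Q_\rho\setminus\X$. In this section we freeze the scale: we put
$\alpha=-\theta_k/(d\omega)$ and $Y=u/\alpha$, and use $M=\tau_k/\alpha=(1+o(1))M_k$ as the parameter on $J$.
Formulas (\ref{central}) remain true with $M$ in place of $M_k$. By (\ref{cell}),
$$|d\mu_1/dM|=(1+o(1))\Theta,\qquad \Theta=|d|\alpha^2\asymp\theta_k^2 .$$
It suffices to cover the non-regular values $M\notin[-1/4-\eta,2+\eta]$ by a set of measure
$C_\eta\eps^{1/4}$. Put $\beta=\rho^{60}$, so that $b/\Theta=o(\beta)$.

\medskip\noindent{\bf Step 1. Letters and weights.}
The {\em letter} of $z\in\Lambda_\mu\cap\Pi^-$ is the pair formed by its passage time $j$ and the sign of $u$.
All $j>j_*$ are merged into one symbol $\infty$, and we set $\psi_\infty=y_*$. By (\ref{step}) and
Lemma~\ref{lem:local}, for every letter
\begin{equation}\label{rel}
|\psi_j(\bar u,\mu)-\mu_1-p(u,\mu)|\le2b .
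\end{equation}
The alphabet consists of the letters that occur for some parameter in $J$. It has $O(\rho^{-5})$ elements.
Letters with $j=k$ are central and the others are outer.

Consider an outer letter with $j\le j_*$, and write $\psi_j^0$ and $v_j^0$ for the values of $\psi_j$ and
$v(\psi_j)$ at $u=0$, $\mu_1=\mu_1^k$. Since $|J|\le C\eps\theta_k$, Lemma~\ref{lem:local} and (\ref{step}) give
$|\psi_j|\le C\eps^2$ and $v(\psi_j)\asymp v_j^0$ on $I_0\times J$. The intervals $\psi_j(I_0)$ and $\psi_k(I_0)$
are disjoint, and $\mu_1\in\psi_k(I)$. So on $I\times J$ we have $|\psi_j-\mu_1|\ge c(v_j^0+\theta_k)$, whereas
$\psi_j-\mu_1$ varies there by at most $C\eps(v_j^0+\theta_k)$. Hence all points with this letter satisfy
$u^2\asymp|\psi_j^0-\mu_1^k|$.

Give each letter a {\em weight}:
$$m=\frac1{16}\ \ (j=k),\qquad m=\beta\ \ (j=\infty),\qquad m=\frac{C_1v_j^0}{|\psi_j^0-\mu_1^k|^{1/2}}\ \
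\mbox{otherwise}.$$
If the constant $C_1$ is large, then $E(z)\ge1/m$ at every point with $|Y|>16$.

For a weight of the third kind, at $\mu_1=\mu_1^k$,
$$m^{3/4}\le C\int_{\psi_j(I_0)}v(y)^{-1/4}\,|y-\mu_1^k|^{-3/8}\,dy .$$
These intervals are disjoint and lie in $|y|\le C\eps^2$. On them $v(y)\ge(y-y_\circ)^2/2$, where $y_\circ=0$ for
$\mu_2>0$ and $y_\circ=y_*$ for $\mu_2<0$. So the integrand is at most
$C(|y-y_\circ|^{-7/8}+|y-\mu_1^k|^{-7/8})$, and
\begin{equation}\label{weights}
\sum_{\rm outer}m^{3/4}\le C\eps^{1/4},\qquad \sum_{\rm all}m^{3/4}\le\frac14+C\eps^{1/4}\le\frac12 .
\end{equation}
In particular, every weight is at most $1/16$.

\medskip\noindent{\bf Step 2. Comparison of orbits for two parameters.}
Take points $z,\tilde z$ for parameters $M,\tilde M$, with the same letter and with $|Y|,|\tilde Y|>16$. Let
$Y_+,\tilde Y_+$ be the coordinates of the next points. We claim that
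\begin{equation}\label{comp}
|Y-\tilde Y|\le m\,|Y_+-\tilde Y_+|+\frac1{16}\bigl(|M-\tilde M|+\beta\bigr),
\end{equation}
where the first term on the right is absent if $j=\infty$.

Subtract the two relations (\ref{rel}). Since $u$ and $\tilde u$ have the same sign, Lemma~\ref{lem:local} gives
\begin{multline*}
(1-o(1))\,\Theta\,(|Y|+|\tilde Y|)\,|Y-\tilde Y|\le|\alpha|\max|\psi_j'|\,|Y_+-\tilde Y_+|\\
+\bigl(1+o(1)+CV\log(1/\rho)\bigr)\Theta\,|M-\tilde M|+4b ,
\end{multline*}
where $V=\max v(\psi_j)$ and the maxima are over $I\times J$. After division, the coefficient of
$|Y_+-\tilde Y_+|$ is at most $(1+o(1))/32$ for a central letter. For an outer letter it is at most
$CV/(|u|+|\tilde u|)\le m$, if $C_1$ is large. In both cases $V\le C|u|$, so
$V\log(1/\rho)/|Y|\le C\theta_k\log(1/\rho)=o(1)$. This proves (\ref{comp}).

\medskip\noindent{\bf Step 3. Orbits that start near the fold.}
By (\ref{central}), at a central point
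\begin{equation}\label{escape}
|Y|>\max(16,|M|/2)\quad\Longrightarrow\quad|\bar Y|\ge2|Y| .
\end{equation}
Split the range of $M$ into the four intervals $M\le-32$, $[-32,-1/4-\eta]$, $[2+\eta,32]$ and $M\ge32$, and
fix one of them. We claim that there are $i_0\ge1$ and $\kappa\in(0,1]$, depending only on $\eta$, and a function
$\Phi(M)$ with $|d\Phi/dM|\ge1/2$, with the following property. For every orbit of $\Lambda_\mu$ with
$|Y_0|<\kappa$, the points $z_0,\dots,z_{i_0-1}$ are central, $|Y_i|\ge1/5$ for $0<i<i_0$, and
\begin{equation}\label{crit}
|Y_{i_0}|>\max(16,|M|/2),\qquad |Y_{i_0}-\Phi(M)|\le C_\eta(Y_0^2+\beta).
\end{equation}

For $|M|\ge32$ take $i_0=\kappa=1$ and $\Phi(M)=M$, and use (\ref{central}).

On the other two intervals the orbit of $0$ under $P_M$ escapes to infinity, and $|P_M^i(0)|\ge1/4$ for
$i\ge1$. The derivatives $D_i=\partial_MP_M^i(0)$ satisfy $D_1=1$ and $D_{i+1}=1-2P_M^i(0)D_i$. By induction,
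$D_i\ge1$ if $M<-1/4$, and $D_i<-3$ for $i\ge2$ if $M>2$. Choose $i_0$ so that $|P_M^{i_0}(0)|\ge32$ on the
whole interval. Define $F_M(Y)$ by
$$\psi_k(\alpha F_M(Y),\mu)=\mu_1+p(\alpha Y,\mu).$$
Then $F_M(0)=M$. Differentiation gives $\partial_YF_M=-(2+o(1))Y$ and $\partial_MF_M=1+o(1)$ on bounded sets. By
(\ref{step}), $|\bar Y-F_M(Y)|\le\beta$ at points of $\Lambda_\mu$ with bounded $Y$. So the claim holds with
$\Phi(M)=F_M^{i_0}(0)$ and small $\kappa$.

\medskip\noindent{\bf Step 4. Exclusion of parameters.}
To an orbit with $|Y_0|<\kappa$ we attach a word $w$. Read the letters of $z_{i_0},z_{i_0+1},\dots$, and let
$m_w$ be the product of the weights read so far. Stop as soon as $m_w\le\beta$ or the next point has
$|Y|\le16$. If $m_w\le\beta$, call $w$ a {\em long word}; otherwise call it a {\em return word}. The procedure
terminates, and all points read have $|Y|>16$. By (\ref{escape}) and (\ref{crit}), a return word contains an
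outer letter.

Let ${\cal E}_w$ be the set of $M$ in our interval for which $\Lambda_\mu$ has an orbit with $|Y_0|<\kappa$, with
the word $w$, and with $Y_0^2\le\max(m_w,\beta)$. Let $M,\tilde M\in{\cal E}_w$. Iterating (\ref{comp}) along
$w$ and using (\ref{crit}), we get
$$\tfrac12|M-\tilde M|\le C_\eta\max(m_w,\beta)+m_w|Y_{\rm end}-\tilde Y_{\rm end}|
+\tfrac1{15}\bigl(|M-\tilde M|+\beta\bigr),$$
where $Y_{\rm end}$ belongs to the point that follows the word. The middle term is absent if $w$ ends in
$\infty$. For a return word $|Y_{\rm end}|\le16$, so ${\rm diam}\,{\cal E}_w\le C_\eta m_w$. For a long word
$|Y_{\rm end}|\le C\rho^{-8}$, so ${\rm diam}\,{\cal E}_w\le C_\eta\beta\rho^{-8}$.

By (\ref{weights}), the sum of $m_w$ over all words that contain an outer letter is at most
$\sum_l l\,2^{1-l}C\eps^{1/4}\le C\eps^{1/4}$. Also $\sum m_w^{3/4}\le2$ over all words, so at most
$2\beta^{-3/4}$ words have $m_w>\beta$. Each long word is one of these followed by one letter. Hence there are at
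most $C\rho^{-5}\beta^{-3/4}$ long words, and $\bigcup_w{\cal E}_w$ has outer measure at most
$$C_\eta\bigl(\eps^{1/4}+\rho^{-13}\beta^{1/4}\bigr)=C_\eta(\eps^{1/4}+\rho^2)\le C_\eta\eps^{1/4}.$$

\noindent{\bf Step 5. The remaining parameters are regular.}
Let $M\notin\bigcup_w{\cal E}_w$. Every point with $|Y_0|<\kappa$ then has $Y_0^2>\max(m_w,\beta)$. In particular,
$|u|\ge c\rho^{38}$ on $\Lambda_\mu\cap\Pi^-$. Cut an infinite sequence of visits successively into pieces of
three kinds.

(i) A point with $|Y_0|<\kappa$, together with the following points up to the end of its word $w$. The product of
the expansions is at least $c_\eta|Y_0|/m_w\ge c_\eta m_w^{-1/2}$. By (\ref{weights}), this is at least
$c_\eta\eps^{-1/6}$.

(ii) A single outer point. Its expansion is at least $c\eps^{-3/2}$.

(iii) A maximal stretch of central points with $|Y|\ge\kappa$. We claim that the product over any $l$
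consecutive points of it is at least $c_\eta\gamma^l$, where $\gamma=\gamma(\eta)>1$.

For $|M|\ge32$ each factor in (iii) is at least $3/2$. On the other two intervals the critical point of $P_M$
escapes, so $P_M$ is expanding on the set of points with bounded orbits \cite[\S19]{Mil}. By compactness there
are $l_1\le l_2$, depending only on $\eta$, such that $|(P_M^{l_1})'(Y)|\ge4$ whenever the first $l_2$ points of
the orbit of $Y$ lie in $[-17,17]$. So the part of the stretch in $|Y|\le16$ splits into blocks of length $l_1$
with product at least 3, and fewer than $l_2$ further points, each with a factor at least $\kappa$. Once
$|Y|>16$, this persists to the end of the stretch by (\ref{escape}), and the factors are at least 16. The claim
follows.

A finite piece of kind (iii) is followed by one of kind (i) or (ii), and for small $\eps$ the two together
expand by a factor at least 2. Hence the products of expansions are unbounded, and $\Lambda_\mu$ is a saddle set
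by Lemma~\ref{lem:hyp}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Now $n=1$ and $d>0$, and we drop (\ref{range}). Let $\check\lambda=\min|h_x|$. For small $\delta$ both
$\check\lambda$ and $\hat\lambda$ are close to $|\lambda_1|$, so we may assume
$\hat\lambda^{8/7}<\check\lambda$. Let $\mu\in Q_\rho$, $\mu_2\ge0$, and let
$C_2\eps^{-2}\le j\le\rho^{-1/2}$, where $C_2$ is a large constant.

\medskip\noindent{\bf A secondary fold.}
We have $\psi_j\asymp1/j$ on $I$. So the equation $\mu_1+p(\chi)=\psi_j(u)$ has a positive solution
$\chi(u)\le\eps/2$, with $\chi\asymp j^{-1/2}$ and $\chi'\asymp j^{-3/2}$. Its first and second derivatives, with
at most one differentiation in $\mu$, are bounded by a power of $j$. The map $R_j$ takes the points
$(0,\chi(u))$ to a curve $x=\varphi(u)$. The function $\varphi$ and its corresponding derivatives are
$O(\hat\lambda^j)$. Moreover, $|\varphi(0)|\ge c\check\lambda^j$, and $\varphi(0)$ has the sign of
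$\lambda_1^jx^+$.

The function $G(\varphi(u),u)$ has a unique critical point $\hat u=O(\hat\lambda^j)$, with critical value
\begin{equation}\label{tip}
\hat y=\mu_1+t_j,\qquad t_j=G_x(0,0,\mu)\,\varphi(0)+O(\hat\lambda^{2j}).
\end{equation}
So $t=|t_j|$ satisfies $c\check\lambda^j\le t\le C\hat\lambda^j$, and $t_j$ has the sign of $\sigma\lambda_1^j$.
The derivatives of $\hat u$ and $\hat y$ in $\mu$ are bounded. Every fixed power of $j$ is $o(1/t)$. We assume
$t\ge4\rho$, so that $v(\hat y)\asymp t^2$.

\medskip\noindent{\bf A condition for a sink.}
Put $u^*=\chi(\hat u)$, $s=c_1t^2j^{-3}$ with a small constant $c_1$, and
$$\Xi_k=g^k(\hat y)-y^--u^* .$$
We claim that there is a double-round sink if $|\Xi_k|\le s/2$ for some $k$.

Let $K=G\circ R_j$ on the box $|x|\le t^{10}$, $|u-u^*|\le s$. We have $K(0,u^*)=\hat y$ and
$|K_u(0,u)|\le Cj^3|u-u^*|$, and the first two derivatives of $K$ are bounded by a power of $j$. So on the box
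$$|K-\hat y|\le C(j^3s^2+t^9),\qquad |K_u|\le C(j^3s+t^9),\qquad |K_x|\le C/t .$$
By Lemma~\ref{lem:local}, $(g^k)'(K)\asymp t^{-2}$. Also $k\ge c/t$, so $\hat\lambda^k$ is smaller than any fixed
power of $t$. In the norm $\max(|x|/t^{10},|u|/s)$ the derivative of $R_kR_j$ therefore has norm at most $1/3$,
if $c_1$ is small. This map moves the centre of the box by at most $1/2$. So it is a contraction of the box into
itself, and the claim follows.

\medskip\noindent{\bf Assertions 1 and 2.}
Fix $\mu_1$ and let $\mu_2$ run over $[\rho^2/2,\rho^2]$. Then $t$ changes by $O(\rho^2)$. Write
$y_i=g^i(\hat y)$. As long as $y_k\in[g^{-2}(y^-),\,y^-+2\eps]$, Lemma~\ref{lem:local} shows that
$\partial_{\mu_2}\Xi_k$ is the sum of a term $O(t^{-2})$ and a positive term comparable to
$$\sum_{i<k}\frac1{v(y_i)}\asymp\int_{\hat y}^{\delta}\frac{dy}{(\mu_2+y^2)^2}\asymp L,\qquad
L=\begin{cases}t^{-3}&\mbox{if }t_j>0,\\ \rho^{-3}&\mbox{if }t_j<0.\end{cases}$$
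Hence $\partial_{\mu_2}\Xi_k\asymp L$. Starting from any $\mu_2$, choose $k$ with
$y_k\in[g^{-2}(y^-),g^{-1}(y^-)]$. Within a distance $C/L$ to the right there is then an interval of length at
least $cs/L$ on which $|\Xi_k|\le s/2$. So, if $L\rho^2$ is large, sinks exist for a fraction at least $cs$ of the
values of $\mu_2$.

For assertion 1, let $j$ be the least integer with $\hat\lambda^j\le\rho^{7/10}$. It is in the allowed range if
$\rho\le\exp(-C_0/\eps^2)$ and $C_0$ is large. Then $c\rho^{4/5}\le t\le C\rho^{7/10}$ and
$L\rho^2\ge c\rho^{-1/10}$. Integrating over $\mu_1$, we get
$$\area({\cal D}\cap Q_\rho)\ge c\rho^3\cdot\rho^{8/5}\log^{-3}(1/\rho)\ge\rho^{19/4}.$$
For assertion 2, fix $j\ge C_2\eps^{-2}$ with $\sigma\lambda_1^j<0$. Then $L=\rho^{-3}$, and $s$ is bounded
away from zero as $\rho\to0$.

\medskip\noindent{\bf Assertion 3.}
Let $\mu=0$. Choose diffeomorphisms $S_\nu$, depending continuously in $C^r$ on $\nu$ near 1, with
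$S_1={\rm id}$, that are supported near $M^-$, fix $W^u_{loc}(O)$ pointwise, and multiply the normal derivative
at $M^-$ by $\nu$. The maps $f_0\circ S_\nu$ satisfy {\bf A} and {\bf B}. They have the same curves $\varphi$,
while $G_x(0,0)$ is multiplied by $\nu$. By (\ref{tip}), $\hat y(\nu)/\hat y(1)\to\nu$ uniformly as
$j\to\infty$, and $\hat y>0$.

When $\nu$ runs over any given interval, $\hat y$ therefore sweeps a number of fundamental domains of $g$ that
tends to infinity with $j$. So for every large $j$ there are $k$ and $\nu$ in this interval with $\Xi_k=0$.
The resulting sink is hyperbolic and persists. Thus, for every $j_1$, the values of $\nu$ for which there is
such a sink with $j\ge j_1$ contain an open dense set. By Baire's theorem, for a residual set of $\nu$ there are
sinks with arbitrarily large $j$. As $j\to\infty$ their orbits converge to $O\cup\Gamma_0$. Each of them
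persists for small $\mu$ in any unfolding, which gives the last statement. \qed

\end{document}
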